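\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
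\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Quaternionic families of arbitrary slope]{On quaternionic families of modular forms of arbitrary slope and $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quaternionic modular forms, Jacquet--Langlands correspondence, $p$-adic $L$-functions}

\begin{abstract}
We extend the $p$-adic $L$-function attached by Longo, Magrone and Walchek to a quaternionic Hida family to the whole $p$-adic Hecke algebra of a Shimura curve. It interpolates at all classical points, of any slope, with no hypothesis on the residual representation. When the latter is irreducible, we decide exactly when the $p$-adic $L$-functions of the integrally normalized Jacquet--Langlands lifts can be interpolated, and we exhibit Hida families for which they cannot. The main step describes quaternionic $p$-adic modular forms in terms of the monodromy at the primes dividing the discriminant.
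\end{abstract}

\maketitle

\section{Introduction}

Expanding a modular form in the Serre--Tate coordinate at CM points produces an anticyclotomic $p$-adic $L$-function: see \cite{BDP,CH} for modular curves and \cite{Bro,Bur,LZZ,Mag} for Shimura curves. On a modular curve the first Fourier coefficient normalizes eigenforms, and the construction varies in Hida families \cite{Bra,Cas}. On a Shimura curve an eigenform is only given up to a scalar. Longo, Magrone and Walchek \cite[Theorem 6.3]{LMW} choose these scalars coherently along a Hida family. They assume that the residual representation is irreducible and $p$-distinguished and that the ordinary Hecke algebra is Gorenstein. Their $p$-adic $L$-function interpolates at the points of trivial character and weight $k\equiv2\pmod{2(p-1)}$, and the $p$-adic size of the lifts which occur is not determined.

Our aim is to remove these hypotheses, ordinarity included, and to determine that size. Let $p$ be an odd prime and let $N=MD$ be prime to $p$, where $M\ge4$ and $D>1$ is a product of an even number of distinct primes not dividing $M$. Let $K$ be an imaginary quadratic field of discriminant $-D_K$ in which the primes dividing $Mp$ split and those dividing $D$ are inert. Fix $c\ge1$ prime to $pND_K$ and put $\Gamma_\infty=\Gal(H_{cp^\infty}/K)$, where $H_n$ is the ring class field of the order $\cO_n$ of conductor $n$.

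Let $\T$ be the full $p$-adic Hecke algebra, without $U_p$, of the Shimura curves of discriminant $D$ and tame level $\Gamma_1(M)$. A \emph{family} is a continuous $\T$-algebra $R$ which is a finite product of complete Noetherian local rings with finite residue fields. Examples are $\T$ itself and the branches of $D$-new Hida families. Put $\widetilde R=R\widehat\otimes_{\Z_p}W(\overline\F_p)$, and fix a continuous character $\psi\colon K^\times\backslash\widehat K^\times\to R^\times$. A \emph{classical point} $\kappa$ of $R$ comes from an eigenform of any weight $k\ge2$, any character and any $p$-power level. A Jacquet--Langlands lift $f_\kappa$ is \emph{primitive} if it is integral and has non-zero reduction. We consider the interpolation property
\begin{equation}\label{interp}
\sL\in\widetilde R[[\Gamma_\infty]],\qquad \sL(\kappa)=\sL_{f_\kappa,\psi_\kappa}\quad\text{for every classical point }\kappa\text{ of }R,
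\end{equation}
where the right-hand side is the $p$-adic $L$-function of a single form, recalled in \S\ref{construction}. Theorems \ref{A}, \ref{B} and \ref{C} say the following.

\begin{enumerate}
\item[(A)] For every family, \eqref{interp} can be solved with all the lifts $f_\kappa$ non-zero.
\item[(B)] Let $R$ be local, with absolutely irreducible residual representation $\bar\rho$. If $\bar\rho|_{G_{\Q_q}}$ is non-scalar for every prime $q\mid D$, then \eqref{interp} can be solved with all the $f_\kappa$ primitive. In general, if $R$ is a domain with Zariski dense classical points and $\cO_c^\times=\{\pm1\}$, such a solution exists \emph{if and only if}, for every $q\mid D$, the inertia invariants at $q$ form a direct summand of the Galois representation over $R$.
\item[(C)] This condition fails for some Hida families with surjective and $p$-distinguished $\bar\rho$.
\end{enumerate}
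The non-scalar condition at $q$ is automatic unless $q\equiv1\pmod p$ and $\bar\rho$ is unramified at $q$.

These statements come from the structure of the dual $\cM$ of the module of quaternionic $p$-adic modular forms killed by $U_p$. We show that $\cM$ is finitely generated over $\T$. We then show that at a non-Eisenstein maximal ideal $\m$, with Galois representation $\rho$ over $\T_\m$,
\[
\cM_\m\simeq\im\Bigl(\bigotimes_{q\mid D}N_q\colon\bigotimes_{q\mid D}\rho\longrightarrow\bigotimes_{q\mid D}\rho\Bigr),
\]
where $N_q$ is the monodromy operator at $q$. There are three steps. First, $p$-adic modular forms are the completed union of the N\'eron differentials of the tower of Jacobians, so they are functorial for homomorphisms between such towers. Second, the bad reduction at the primes dividing $D$ provides homomorphisms between the modular and the quaternionic towers. Third, a count on the supersingular locus shows that the resulting map has finite-dimensional kernel modulo $p$ at the first level of the Igusa tower. Stability under Frobenius then forces this kernel to vanish.

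Finite slope analogues of the ordinary theory, for $p$-adic $L$-functions or Heegner classes, are obtained over small discs of the weight space in \cite{BL,JLZ,Wal}. The idea of working over a whole deformation space appears, for Rankin--Selberg $L$-functions, in \cite{Loe}. For $D=1$, (A) and (B) would follow at once from the duality given by Fourier expansions; see also \cite{How} for the structure of $p$-adic modular forms in that case. Our maps between Jacobians are modelled on those of Ribet \cite{Rib1} and Helm \cite{Hel} in weight two and fixed level, and the use of an auxiliary prime in \S\ref{saturation} is Helm's idea. The role of scalar Frobenius elements was discovered by Ribet \cite{Rib2}; see also Manning \cite{Man}. The comparison of N\'eron differentials with integral modular forms goes back to Mazur \cite{Maz}.

Two limitations remain. As in \cite{LMW}, $p$ is odd and splits in $K$. For reducible $\bar\rho$ we prove (A), but obtain no criterion for primitivity.

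Embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$ are fixed. Frobenius elements are arithmetic, and $q$ always denotes a prime.

\section{Shimura curves}

In this section we recover $p$-adic modular forms from the tower of Jacobians. Our references for integral models are \cite{KM,Buz}.

\subsection{Towers and integral models}\label{towers}
Let $X_m^D$ be the curve over $\Q$ which classifies abelian surfaces $A$ with multiplication by a maximal order of discriminant $D$, together with an embedding $i\colon\mu_{Mp^m}\hookrightarrow eA[Mp^m]$. Here $e$ is the idempotent $\mathrm{diag}(1,0)$. Dividing $A$ by a subgroup of $eA[n]$ means dividing by the subgroup that it generates under the order. Let $X_m^1$ be the compact modular curve which classifies elliptic curves with such an embedding and a cyclic subgroup of order $D$. We write $X_m^\Delta$, or $X_m$, for either curve. It is geometrically connected. There are two maps $\mathrm{pr},\nu\colon X_{m+1}\to X_m$: the first restricts $i$, and the second divides by $i(\mu_p)$.

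The quotient $A'=A/i(\mu_{p^m})$ has a point $P$ of order $p^m$ generating the kernel of the dual isogeny. In these terms the projection $X_n\to X_m$ is
\begin{equation}\label{proj}
(A',P)\longmapsto(A'/\langle p^mP\rangle,P).
\end{equation}
Letting $P$ be a Drinfeld point gives a regular proper flat model $\cX_m$ over $\Z_p$. The following facts are in \cite[Chapters 5, 10, 12, 13]{KM}; they carry over to $\Delta=D$ by Serre--Tate theory, as in \cite{Buz}.

The special fiber has components $Z_0,\dots,Z_m$, which meet only at supersingular points. At the generic point of $Z_j$ the connected part of $\langle P\rangle$ has order $p^j$. The component $Z_0$ has multiplicity one and is the smooth, complete, geometrically irreducible Igusa curve $\overline\Ig_m$. The covering $\overline\Ig_m\to\overline\Ig_0$ has group $(\Z/p^m\Z)^\times$. It is \'etale at ordinary points and totally ramified at supersingular points.

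Let $\mathcal I_m$ be the smooth open subscheme of $\cX_m$ obtained by removing the supersingular points and the $Z_j$ with $j>0$. Its special fiber $\Ig_m$ is affine. Put
\[
V^\Delta=\varprojlim_r\varinjlim_mH^0(\mathcal I_m\otimes\Z/p^r\Z,\Omega^1).
\]
Regular differentials on $X_{m/\Q_p}$ embed in $V^\Delta[1/p]$.

\subsection{N\'eron differentials}
Let $J_m^\Delta$ be the Jacobian of $X_m^\Delta$, and let $S_m^\Delta\subset H^0(X^\Delta_{m/\Q_p},\Omega^1)$ be the cotangent space of its N\'eron model over $\Z_p$. Put $S^\Delta_\infty=\bigcup_mS^\Delta_m$.

\begin{proposition}\label{neron}
A regular differential on some $X^\Delta_{m/\Q_p}$ lies in $S_\infty^\Delta$ if and only if it lies in $V^\Delta$. Moreover, $V^\Delta$ is the $p$-adic completion of $S_\infty^\Delta$.
\end{proposition}

\begin{proof}
Since $\cX_m$ is regular with a component of multiplicity one, $\mathrm{Pic}^0_{\cX_m}$ is the identity component of the N\'eron model \cite[Theorem 9.5/4]{BLR}. Hence $H^1(\cX_m,\cO)$ is its Lie algebra, and is free. By duality $S_m=H^0(\cX_m,\omega_{\cX_m})$, where $\omega_{\cX_m}$ is the relative dualizing sheaf, and $S_m$ surjects onto $H^0(\cX_m\otimes\F_p,\omega_{\cX_m})$. In particular $S_m\subset V^\Delta$.

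Let $f$ be a regular differential on $X_{m/\Q_p}$ lying in $V^\Delta$, so that $f$ is regular on $\mathcal I_m$. Choose $a\ge0$ such that $p^af$ comes from a K\"ahler differential on $\cX_m$, and let $n\ge m+a$. We claim that $f\in S_n$. It suffices to check this in the local ring $O$ of $\cX_n$ at the generic point of each $Z_j$. By properness, \eqref{proj} extends to $\Spec O\to\cX_m$.

If $j\le n-m$, then $\langle P\rangle/\langle p^mP\rangle$ is \'etale over $O$. So $\Spec O$ maps to $\mathcal I_m$, and $f$ is a K\"ahler differential on $O$. If $j>n-m$, then $p^{n-j}P$ generates a form of $\mu_{p^j}$, so after an \'etale extension $O$ is an algebra over $\Z_p[\zeta_{p^j}]$. The different $\mathfrak d$ of this ring is divisible by $p^{j-1}$, hence by $p^a$. The K\"ahler differential $p^af$ gives a section of $\omega_{O/\Z_p[\zeta_{p^j}]}=\mathfrak d\,\omega_{O/\Z_p}$. This proves the claim.

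It remains to show that $S_\infty^\Delta$ surjects onto $V^\Delta/p$. Let $\bar f\in H^0(\Ig_m,\Omega^1)$, with $m\ge1$. At a supersingular point, the different exponent of $\overline\Ig_n\to\overline\Ig_m$ is the sum of the conductors of the $p^{n-m}$ characters of the inertia group. By local class field theory, only finitely many characters in the tower have conductor below a given bound. So the different exponent divided by $p^{n-m}$ tends to infinity, and $\bar f$ is regular on $\overline\Ig_n$ for large $n$. The sheaf $\Omega^1_{\overline\Ig_n}$ is a subsheaf of $\omega_{\cX_n}\otimes\F_p$, and the two agree on $\Ig_n$. Thus $\bar f$ lifts to $S_n$.
\end{proof}

\section{Modular forms}

We now introduce the Hecke module whose structure governs the choice of Jacquet--Langlands lifts. For the standard facts recalled here, see \cite{Bro,Eme,Hid}.

\subsection{$p$-adic modular forms}
The Kodaira--Spencer map identifies $V^D$ with the ring of functions on the Igusa tower, and $V^1$ with the cuspidal functions. Classical cusp forms of any weight $k\geq2$ on $X_m^\Delta$ embed in $V^\Delta\otimes\overline\Q_p$, compatibly with $T_\ell$ for $\ell\nmid Np$ and $U_\ell$ for $\ell\mid N$. On $X_m^D$, the operator $U_q$ for $q\mid D$ is induced by a uniformizer of the maximal order at $q$. The diamond operators $\langle a\rangle$, for $a\in(\Z/M\Z)^\times\times\Z_p^\times$, act by pull-back of differentials. On forms of weight $k$ and character $\epsilon$ they act by $a^{k-2}\epsilon(a)$.

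The operator $\varphi=p^{-1}\nu^*$ is the canonical lift of Frobenius on functions, and $U=U_p$ satisfies $U\varphi=1$. Both commute with the operators above. The \emph{depletion} of $f$ is $f^{[p]}=f-\varphi Uf$. On forms of level prime to $p$, weight $k$ and character $\epsilon$, one has $T_p=U+\epsilon(p)p^{k-1}\varphi$.

\begin{lemma}\label{const}
Let $\F$ be a finite extension of $\F_p$. A finite-dimensional $\varphi$-stable subspace of $V^D\otimes\F$ consists of constant functions. In particular, $T_\ell$ acts on it by $1+\ell^{-1}$.
\end{lemma}

\begin{proof}
Taking coordinates, we may assume $\F=\F_p$. Then $\varphi$ is the $p$-th power map, so the elements of the subspace are algebraic over $\F_p$. The Igusa curves are geometrically irreducible.
\end{proof}

\subsection{Hecke algebras}\label{hecke}
Let $\T^\Delta$ be the inverse limit of the $\Z_p$-algebras generated on $S_m^\Delta$ by the $T_\ell$, the $U_\ell$ with $\ell\mid N$, and the diamond operators. It acts on $V^\Delta$ by Proposition \ref{neron}. By the Jacquet--Langlands correspondence, $\T=\T^D$ is a quotient of $\T^1$.

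Omitting the $U_\ell$ gives a subalgebra $\T^{\rm an}\subset\T^1$. It is a finite product of complete Noetherian local rings, and carries a two-dimensional pseudo-character $t$ of $G_\Q$ with $t(\Frob_\ell)=T_\ell$ \cite[\S2]{Eme}. Each $U_\ell$ is a root of $X^{\mathrm{ord}_\ell N}$ times the characteristic polynomial of a Frobenius element at $\ell$. So $\T^1$ is finite over $\T^{\rm an}$, and is Noetherian.

For a prime ideal $x$, let $\rho_x$ be the semisimple representation with trace $t$ over an algebraic closure of the residue field. A maximal ideal $\m$ is \emph{non-Eisenstein} if $\rho_\m$ is irreducible.

For $q\mid D$, choose $\sigma_q$ in the inertia group $I_q$ generating its quotient $\Z_p(1)$, and put $N_q=\sigma_q-1$. Let $\chi_q$ be the unramified character sending $\Frob_q$ to the unit $U_q$. The representation attached to a cuspidal eigenform of weight $k\ge2$ on $X_m^1$ is irreducible. It is unramified at $q$ if the form is $q$-old. If the form is $q$-new, it is locally at $q$ an extension of $\chi_q$ by $\chi_q\chi_{\rm cyc}$, with $N_q$ of rank one \cite{Car1}.

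A \emph{classical point} of a family $R$ is a continuous homomorphism $\kappa\colon R\to\cO_\kappa$, to the integers of a finite extension of $\Q_p$, which gives on $\T$ the eigenvalues of a form of weight $k\ge2$ on some $X_m^D$. Such a form with $m$ minimal is a \emph{Jacquet--Langlands lift} $f_\kappa$. It is unique up to a scalar. Its depletion is $P(\varphi)f_\kappa\ne0$, where $P\in1+X\cO_\kappa[X]$ is the Euler factor at $p$, and its $p$-stabilizations have the same depletion.

\subsection{Families of eigenforms}
Put $\cM^\Delta=\Hom_{\Z_p}((V^\Delta)^{U=0},\Z_p)$, a profinite $\T^\Delta$-module, and $\cM=\cM^D$.

\begin{lemma}\label{dual}
The $\T^\Delta$-module $\cM^\Delta$ is faithful. The $\T^1$-module $\cM^1$ is free of rank one, generated by the first Fourier coefficient $a_1$.
\end{lemma}

\begin{proof}
The Hecke algebra acts on each automorphic representation through the factors away from $p$, and the factor at $p$ has a non-zero depleted vector. This gives faithfulness. By Proposition \ref{neron} and the Fourier expansion principle, $(V^1)^{U=0}$ is the completed union of the lattices of depleted weight two forms on $X_m^1$ with coefficients in $\Z_p$. Since $a_1(T_nF)=a_n(F)$ for $p\nmid n$, the map $T\mapsto a_1\circ T$ sends $\T^1$ onto the dual of each lattice. We conclude by compactness.
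\end{proof}

\begin{definition}
An \emph{eigenform over a family $R$} is an element $\ff$ of $(V^D)^{U=0}\widehat\otimes R$ on which $\T$ acts through $\T\to R$. Equivalently, it is a continuous $\T$-linear map $\ff\colon\cM\to R$. Its \emph{content} $\mathfrak c(\ff)$ is the ideal generated by its image, and $\ff$ is \emph{primitive} if $\mathfrak c(\ff)=R$.
\end{definition}

Similarly, $f_\kappa$ is \emph{primitive} if it lies in $V^D\otimes\cO_\kappa$ and has non-zero reduction. In level prime to $p$ this is the usual integral normalization on the smooth curve $\cX_0$.

\begin{lemma}\label{prim}
If $\kappa$ lies over a non-Eisenstein maximal ideal, then $f_\kappa$ is primitive if and only if $f_\kappa^{[p]}$ is.
\end{lemma}

\begin{proof}
Scale $f_\kappa$ to be primitive. If $P(\varphi)$ killed its reduction, that reduction would lie in a finite-dimensional $\varphi$-stable space, contrary to Lemma \ref{const}.
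\end{proof}

\section{Jacobians of Shimura curves}

Following \cite{Rib1,Hel}, we use bad reduction to construct maps between the modular and the quaternionic towers. We deduce that $\cM$ is finitely generated.

\subsection{Character groups}
Now let $\Delta$ be any divisor of $pD$. Call it \emph{definite} or \emph{indefinite} according to the quaternion algebra of discriminant $\Delta$. We use the level $\Gamma_1(M)$ at $M$, and $\Gamma_0(q)$ at the primes $q\mid D$ not dividing $\Delta$. At $p$ we use $\Gamma_1(p^m)$ if $p\nmid\Delta$, and the principal units of the maximal order if $p\mid\Delta$. The level is maximal elsewhere.

If $\Delta$ is indefinite, let $H(\Delta)$ be the geometric \'etale $H^1$ of the Shimura curve with coefficients in $\Z_p(1)$, canonical models being normalized as for $X_m^D$. If $\Delta$ is definite, let $H(\Delta)$ be the module of $\Z_p$-valued functions on the finite set of double cosets. We write $H_m(\Delta)$ when $m$ matters. In the two cases,
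\[
H(\Delta)\otimes\overline\Q_p=\bigoplus_\pi\rho_\pi\otimes P_\pi(\Delta),\qquad
H(\Delta)\otimes\overline\Q_p=\mathrm{Eis}\oplus\bigoplus_\pi P_\pi(\Delta).
\]
Here $\pi$ runs over the cuspidal representations of $\GL_2$ of weight two which are discrete series at the primes dividing $\Delta$. The space $P_\pi(\Delta)$ consists of the fixed vectors in the Jacquet--Langlands transfer, and $\mathrm{Eis}$ of the functions factoring through the reduced norm. Thus $\T^1$ acts on the indefinite modules and on the non-Eisenstein parts of the definite ones.

\begin{theorem}\label{PL}
Let $\Delta$ be indefinite and $q\mid D$. Put $\Delta'=\Delta q$ if $q\nmid\Delta$, and $\Delta'=\Delta/q$ otherwise. There are maps
\[
u\colon H(\Delta)\to H(\Delta'),\qquad v\colon H(\Delta')\to H(\Delta),\qquad vu=N_q,
\]
adjoint up to sign, which commute with the Hecke operators and degeneracy maps away from $q$. The kernel of $u$ is that of $N_q$, and the image of $v$ is the saturation of that of $N_q$. Moreover:
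\begin{enumerate}
\item if $q\nmid\Delta$, then on non-Eisenstein parts $u$ is surjective and $v$ is injective modulo $p$;
\item if $q\mid\Delta$, then $\im v=\ker N_q$.
\end{enumerate}
\end{theorem}

\begin{proof}[References for the proof]
The curve has a regular semistable model at $q$ whose double points are the double cosets for $\Delta'$; see \cite{KM,Buz} in case (1) and \cite{BC} in case (2). The dual graph is bipartite, which orients its edges. The correspondences away from $q$ preserve the orientation and are \'etale at the double points. The map $u$ is the projection onto the homology of the graph, and $v$ has as image its cohomology. The identity $vu=N_q$ is the Picard--Lefschetz formula. In case (1) each component of the graph has two vertices, and in case (2) the reduction is toric. See \cite[\S\S2--4]{Rib1}.
\end{proof}

If $\pi$ is unramified at $q$, then $u$ and $v$ vanish on the $\pi$-components. Also $v$ kills $\mathrm{Eis}$. If $\pi$ is special at $q$, write $\rho_\pi(N_q)=w\otimes\lambda$, with $w$ a vector and $\lambda$ a linear form. The description of $\ker u$ and $\im v$ gives
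\begin{equation}\label{uv}
u=\lambda\otimes u_\pi,\qquad v=w\otimes v_\pi,\qquad v_\pi u_\pi=1,\qquad u_\pi v_\pi=1.
\end{equation}
The last identity holds because $P_\pi(\Delta)$ and $P_\pi(\Delta')$ have the same dimension. It follows that $u$ and $v$ also commute with $U_q$, which is the same scalar on both spaces, and that
\begin{equation}\label{chi}
u\sigma=u\chi_q(\sigma)\qquad(\sigma\in G_{\Q_q}).
\end{equation}

\subsection{Transfers}
Let $\Delta_1,\Delta_2$ be indefinite divisors of $D$. A \emph{transfer} from $\Delta_1$ to $\Delta_2$ is a collection of maps $H_m(\Delta_1)\to H_m(\Delta_2)$, for $m\ge1$, commuting with $G_\Q$, $\T^1$, $U_p$, $\mathrm{pr}^*$ and $\nu^*$.

\begin{proposition}\label{transfer}
For $\Delta_1,\Delta_2\in\{1,D\}$, a transfer induces a map $V^{\Delta_1}\to V^{\Delta_2}$ commuting with $\T^1$, $U$ and $\varphi$. This construction is $\T^1$-linear and respects composition.
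\end{proposition}

\begin{proof}
By Faltings' theorem \cite{Fal}, the map at level $m$ is the pull-back by a unique element of $\Hom_\Q(J_m^{\Delta_2},J_m^{\Delta_1})\otimes\Z_p$. The N\'eron mapping property gives a map $S_m^{\Delta_1}\to S_m^{\Delta_2}$. All the operators involved come from homomorphisms of Jacobians, so by uniqueness their relations on cohomology also hold on differentials. Now apply Proposition \ref{neron}.
\end{proof}

\subsection{Finite generation}
Let $\mathcal U\subset\Spec\T$ be the set of $x$ such that $\rho_x$ is irreducible and $\rho_x(N_q)\ne0$ for all $q\mid D$. It is open, and it contains all classical points.

\begin{theorem}\label{finite}
The $\T$-module $\cM$ is finitely generated, and it is locally free of rank one on $\mathcal U$. There is an eigenform over $\T$ whose specialization at every classical point is the depletion of a non-zero Jacquet--Langlands lift.
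\end{theorem}

\begin{proof}
Fix $x\in\mathcal U$. Choose $g_1,\dots,g_4\in G_\Q$ whose images under $\rho_x$ form a basis of the matrix algebra. Let $\delta\in\T^{\rm an}$ be the determinant of the matrix $(t(g_ig_j))$ and let $(c_{ij})$ be its adjugate. Then $\delta(x)\ne0$. For a map $\phi$ between two indefinite modules, put $\phi^\natural=\sum c_{ij}g_i\phi g_j$. On an endomorphism $A$ of $\rho_\pi$ this operation gives the scalar $\delta(\pi)\operatorname{tr}A$. Indeed, this is the dual basis identity for the trace form when the $\rho_\pi(g_i)$ form a basis, and it is polynomial in their entries.

Let $\Delta$ be indefinite, with $\Delta qq'\mid D$. Let $u,v$ be the maps of Theorem \ref{PL} for $(\Delta,q)$ and let $u',v'$ be those for $(\Delta qq',q')$. Both pairs involve $H(\Delta q)$. By irreducibility we can choose $g,h\in G_\Q$ with $t(N_qgN_{q'}h)(x)\ne0$. Put
\[
\alpha=(gv'u)^\natural,\qquad\beta=(hvu')^\natural.
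\]
If $\pi$ is special at $q$ and $q'$, then by \eqref{uv} these maps act on the $\pi$-components as
\[
\delta(\pi)\lambda(gw')\otimes v'_\pi u_\pi,\qquad\delta(\pi)\lambda'(hw)\otimes v_\pi u'_\pi.
\]
They vanish on the other components. Hence they commute with $G_\Q$, and are transfers. Both composites equal $\delta^2t(N_qgN_{q'}h)$.

Going through the primes of $D$ in pairs, we get transfers $\alpha$ from $1$ to $D$ and $\beta$ from $D$ to $1$ whose composites both equal an element $s\in\T^{\rm an}$ with $s(x)\ne0$. By Proposition \ref{transfer} and Lemma \ref{dual}, they induce $\T^1$-linear maps
\[
\alpha^*\colon\cM\to\T^1,\qquad\beta^*\colon\T^1\to\cM,\qquad\alpha^*\beta^*=s,\quad\beta^*\alpha^*=s.
\]

Since $\T$ is Noetherian, there are finitely many such triples $(\alpha_j,\beta_j,s_j)$, $1\le j\le n$, for which the $s_j$ have no common zero on $\mathcal U$. The $s_j$ then generate the unit ideal of the Hecke algebra of each $S_m^D[1/p]$. An element of $\cM$ killed by all the $\alpha_j^*$ is killed by all the $s_j$. It therefore vanishes on the depleted forms in $S_\infty^D$, which are dense in $(V^D)^{U=0}$. So $\cM$ embeds in $(\T^1)^n$ and is finitely generated. Each $\cM[1/s_j]$ is cyclic and faithful over $\T[1/s_j]$, hence free of rank one.

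For $(c_j)\in\Z_p^n$, compose $\sum c_j\alpha_j^*$ with $\T^1\to\T$ to get an eigenform. Its vanishing at a given classical point is a non-trivial linear condition on $(c_j)$. There are countably many classical points, so by Baire's theorem some $(c_j)$ satisfies none of these conditions. At a classical point $\kappa$ the fiber of $\cM$ is a line, so every depleted eigenform is a multiple of $f_\kappa^{[p]}$.
\end{proof}

\section{The integral Jacquet--Langlands isomorphism}

In this section we compute $\cM_\m$ for a non-Eisenstein maximal ideal $\m$ of $\T$. We also write $\m$ for its inverse images in $\T^1$ and $\T^{\rm an}$.

\subsection{The monodromy matrix}\label{matrix}
By \cite{Car2}, $t$ is the trace of a representation $\rho\colon G_\Q\to\GL_2(\T^{\rm an}_\m)$, whose image spans the matrix algebra. Let $\bar\rho$ be its reduction. For indefinite $\Delta$, Morita equivalence gives $H(\Delta)_\m=\Pi(\Delta)^2$ for a $\T^1_\m$-module $\Pi(\Delta)$, with $G_\Q$ acting through $\rho$. For definite $\Delta$ put $\Pi(\Delta)=H(\Delta)_\m$. We identify $N_q$ with the matrix $\rho(N_q)$, which has trace zero.

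Write $u=(u_1,u_2)$ and $v=(v_1,v_2)^t$. By \eqref{uv}, both $v_ju_i$ and $u_iv_j$ are multiplication by $(N_q)_{ji}$. For $q\mid D$ with $q\nmid\Delta$, define
\[
a\colon\Pi(\Delta)^2\to\Pi(\Delta q),\qquad b\colon\Pi(\Delta q)\to\Pi(\Delta)^2
\]
as follows. If $\Delta$ is indefinite, take $a=u$ and $b=v$. If $\Delta q$ is indefinite, take $a=(v_2,-v_1)$ and $b=(-u_2,u_1)^t$. In both cases $b_ja_i$ and $a_ib_j$ are multiplication by $(N_q)_{ji}$.

Let $Y=\bigotimes_{q\mid D}N_q$, a square matrix of size $d=\prod_{q\mid D}2$. Composing these maps over the primes of $D$ gives, for $\Delta\in\{1,p\}$,
\begin{equation}\label{chain}
\alpha\colon\Pi(\Delta)^d\to\Pi(\Delta D),\qquad\beta\colon\Pi(\Delta D)\to\Pi(\Delta)^d,\qquad\beta_j\alpha_i=Y_{ji},\quad\alpha_i\beta_j=Y_{ji}.
\end{equation}
For $\Delta=1$, two copies of $\alpha_i$ or of $\beta_j$ form a transfer, extended by zero away from $\m$. So we obtain maps $\alpha\colon(V^1_\m)^d\to V^D_\m$ and $\beta\colon V_\m^D\to(V^1_\m)^d$ satisfying the same relations.

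\subsection{Discriminants divisible by $p$}\label{saturation}
We need a case of Ihara's lemma. For other cases see \cite{DT,MS}.

\begin{lemma}\label{ihara}
Let $\Delta$ be indefinite and divisible by $p$, and let $r\nmid pN$ be prime. Let $H^{(r)}$ be obtained from $H(\Delta)$ by adding level $\Gamma_0(r)$. On non-Eisenstein parts, the degeneracy map $H(\Delta)^2\to H^{(r)}$ is injective modulo $p$.
\end{lemma}

\begin{proof}
Let $X$ be the curve. By inflation--restriction, non-Eisenstein classes modulo $p$ inject into the limit of the cohomology over all levels at $r$. Let $Z\subset H(\Delta)/p$ be the first projection of the kernel in question. It suffices to show that $Z=0$. The space $Z$ is stable under $G_\Q$ and the Hecke operators away from $r$. In the limit it is fixed by two adjacent maximal compact subgroups of $\GL_2(\Q_r)$, hence by $\SL_2(\Q_r)$.

Let $B'$ be the definite algebra of discriminant $\Delta/p$. Over $\mathbb C_p$, the Berkovich space $X^{\rm an}$ is the quotient of $\Sigma\times\widehat B'^{(p)\times}$ by $B'^\times$ and by the level away from $p$, where $\Sigma$ is Drinfeld's first covering \cite[III.5]{BC}. For $g\in\widehat B'^\times$, let $j_g\colon\Sigma\to X^{\rm an}$ be the local isomorphism $y\mapsto[g_py,g^p]$.

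Take $z\in Z$ and an affinoid domain $\mathcal V\subset\Sigma$. The function $g\mapsto j_g^*z|_{\mathcal V}$ is locally constant, because sufficiently close maps pull back a finite \'etale covering to isomorphic coverings \cite[\S7]{Ber}. It is left invariant under $B'^\times$ and right invariant under $\SL_2(\Q_r)$. By strong approximation it factors through the reduced norm, so it is Eisenstein. Its formation commutes with the $T_\ell$, so it is zero. Thus $z$ is locally trivial on $X^{\rm an}$. This means that $Z\subset L\otimes\F_p(1)$, where $L=H^1(|X^{\rm an}|,\Z)$ is the cohomology of the dual graph of a semistable model at $p$.

Apply local--global compatibility \cite{Car1} to $L\otimes\Q_\ell$, with $\ell\ne p$. Each $\pi$ occurring in $L$ is at $p$ a twist of the Steinberg representation by a tame character $\chi$. On its component, $I_p$ acts through $\chi$ via class field theory, and the local quaternion units act through $\chi\circ\mathrm{Nrd}$. So each element of $I_p$ acts on $L$ as a local quaternion unit does, and such units commute with $G_\Q$.

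If $Z\ne0$, then $Z\otimes\overline\F_p$ contains the irreducible reduction of $\rho_\pi$ for one of these $\pi$, and $I_p$ acts on it by scalars. But $\pi$ has weight two and is a twist of the Steinberg representation at $p$, so the two characters of $I_p$ in this reduction differ by the mod $p$ cyclotomic character. As $p$ is odd, this is a contradiction.
\end{proof}

\begin{proposition}\label{rank}
If $p\mid\Delta$, the map $a$ of \S\ref{matrix} is surjective and $b$ is injective modulo $p$. Consequently, the rank of $Y$ on $(H(p)_\m/p)^d$ is $\dim_{\F_p}H(pD)_\m/p$.
\end{proposition}

\begin{proof}
The last assertion follows from the first and \eqref{chain}. If $\Delta$ is indefinite, the first is Theorem \ref{PL}(1). Suppose that $\Delta q$ is indefinite, and write $\Pi=\Pi(\Delta q)$ and $H=\Pi^2$. We may assume $\Pi\ne0$. By Theorem \ref{PL}(2), $a$ is surjective if and only if the coordinates of the elements of $\ker(N_q|H)$ generate $\Pi$. Let $C$ be the cokernel of $N_q$ on $(\T^1_\m)^2$. A pair $(x_1,x_2)$ defines a homomorphism $C\to\Pi$ exactly when $(x_2,-x_1)^t\in\ker N_q$. So we must show that the images of the homomorphisms $C\to\Pi$ generate $\Pi$.

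Fix $n\ge1$. Choose a prime $r\nmid pN$ whose Frobenius acts on $H/p^n$ and on $\mu_{p^n}$ as a complex conjugation. Then $r+1$ and $T_r$ kill $\Pi/p^n$, and $\bar\rho(\Frob_r)$ is not scalar. We work over the local Hecke algebra of tame level $Nr$ without $U_r$. It surjects onto $\T^1_\m$ by Chebotarev's theorem, and carries a lift $\rho'$ of $\rho$. Theorem \ref{PL} applies equally with $r$ added to the primes of $D$. Write $H^{(r)}_\m=\rho'\otimes\Pi^{(r)}$.

Choose $w\in\rho'$ such that $w$ and $\Frob_rw$ form a basis. By Theorem \ref{PL}(1) and \eqref{chi} at $r$, the map
\[
\Pi^{(r)}\longrightarrow\Pi(\Delta qr),\qquad x\longmapsto u(w\otimes x)
\]
is surjective. It kills the $r$-old submodule, which is saturated by Lemma \ref{ihara}. Comparing ranks, this submodule is the whole kernel. The trace $\Pi^{(r)}\to\Pi/p^n$ is surjective by the dual of Lemma \ref{ihara}. It kills the $r$-old submodule, on which it is given by $r+1$ and a unit multiple of $T_r$. Hence $\Pi/p^n$ is a quotient of $\Pi(\Delta qr)$.

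By Theorem \ref{PL}(1) at $q$, the module $\Pi(\Delta qr)$ is a quotient of $(\rho'/N_q\rho')\otimes\Pi(\Delta r)$. So the images of the homomorphisms $C\to\Pi/p^n$ generate $\Pi/p^n$. The obstruction to lifting such a homomorphism to $\Pi$ lies in $\Ext^1_{\T^1_\m}(C,\Pi)[p^n]$, and the obstruction to lifting its reduction modulo $p$ is $p^{n-1}$ times that one. This $\Ext$ group is finitely generated over $\Z_p$, so for large $n$ all the reductions lift. By Nakayama's lemma, $a$ is surjective.

Equivalently, $\im v$ generates $H$ as a Galois module. This holds at every non-Eisenstein maximal ideal. If $b$ kills $x\in\Pi/p$, then $u$ kills the Galois submodule $(\T^1x)^2$ of $H/p$. Under Poincar\'e duality this submodule is orthogonal to $\im v$, hence to its Galois translates, hence to the whole non-Eisenstein part. So $x=0$.
\end{proof}

\subsection{Restriction to the supersingular locus}

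\begin{lemma}\label{classical}
Each $\alpha_i\colon V^1_\m\to V^D_\m$ sends classical cusp forms of weight $k\ge2$ and level prime to $p$ to classical forms of weight $k$ and level prime to $p$.
\end{lemma}

\begin{proof}
Let $f$ be a form of weight $k$ on $X_0^D$. The $n$-th Fourier coefficient of $\beta_jf$ is $a_1(\beta_jT_nf)$, where $T_n$ is the classical operator of weight $k$. By the duality between cusp forms and their Hecke algebra, $\beta_jf$ is a classical form of weight $k$ on $X_0^1$.

Now let $F$ be a form of weight $k$ on $X_0^1$ belonging to a representation $\pi$. If $\pi$ is $D$-new, some $Y_{jl}(\pi)$ is non-zero. Then $\beta_j$ is injective on the quaternionic $\pi$-component. By equality of dimensions, $F=\beta_jf$ with $f$ classical, and so $\alpha_iF=Y_{ji}f$. If $\pi$ is old at some $q\mid D$, then $U_q^2-\langle q\rangle$ is invertible on its component, since the eigenvalues of $U_q$ have absolute value $q^{(k-1)/2}$ by Deligne's theorem. This operator is zero in $\T$, so $\alpha_iF=0$.
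\end{proof}

\begin{theorem}\label{JL}
The map $\beta\colon V_\m^D\to(V_\m^1)^d$ is injective modulo $p$. The $\T_\m$-module $\cM_\m$ is isomorphic to the image of $Y=\bigotimes_{q\mid D}N_q$ on $\T_\m^d$.
\end{theorem}

\begin{proof}
For $\Delta\in\{1,D\}$ and $k\ge3$, let $W_k^\Delta\subset V^\Delta_\m/p$ be the reduction of the $\m$-part of the integral cusp forms of weight $k$ on $\cX_0$. The Hasse invariant gives $W_k^\Delta\subset W^\Delta_{k+p-1}$. The spaces
\[
E_k^\Delta=W_k^\Delta\oplus\dots\oplus W_{k+p-2}^\Delta
\]
increase with $k$. Their union is the subspace of $V_\m^\Delta/p$ fixed by $1+p\Z_p$.

The quotient $E^\Delta_{k+1}/E^\Delta_k$ is the $\m$-part of the space of forms of weight $k+p-1$ on the supersingular locus. By Serre's description of these forms (\cite{Ser}, and \cite{FG} for Shimura curves), the sum of $p^2-1$ consecutive quotients is isomorphic over $\overline\F_p$ to the Hecke module $H(p\Delta)_\m\otimes\overline\F_p$. The factor $\ell^{-1}$ in the definition of $T_\ell$ on modular forms is absorbed by multiplying functions by the mod $p$ norm character.

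Thus, when $k$ increases by $p^2-1$, the dimension of $E_k^D$ increases by $\dim H(pD)_\m/p$. The rank of a filtered map is at least the sum of its ranks on the graded pieces. So, by Proposition \ref{rank}, the rank of $Y$ on $(E_k^1)^d$ increases by at least the same amount. By Lemma \ref{classical}, $Y=\beta\alpha$ factors through $E_k^D$. Therefore
\[
\dim\ker(\beta|E_k^D)\le\dim E_k^D-\operatorname{rank}\bigl(Y|(E_k^1)^d\bigr)
\]
is bounded independently of $k$.

The $(1+p\Z_p)$-invariants of $\ker(\beta\bmod p)$ are therefore finite-dimensional. They are stable under $\varphi$, so they vanish by Lemma \ref{const}. A non-zero smooth representation of a pro-$p$ group over $\F_p$ has non-zero invariants, and the first assertion follows.

Restricting to $U=0$ and dualizing, we see that the elements $\eta_j=a_1\circ\beta_j$ generate $\cM_\m$. The map $\cM_\m\to\T_\m^d$ induced by $\alpha^*$ sends $\eta_j$ to the $j$-th row of $Y$. If $\eta$ lies in its kernel, then $Y_{ji}\eta=\alpha_i^*(\eta)\eta_j=0$ for all $i,j$. The $Y_{ji}$ have no common classical zero on $\T_\m$, so $\eta=0$ by density, as in the proof of Theorem \ref{finite}. Finally, $N_q^t$ is conjugate to $-N_q$, so the rows and the columns of $Y$ span isomorphic modules.
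\end{proof}

For a family $R$ over $\T_\m$, put $\rho_R=\rho\otimes R$.

\begin{corollary}\label{free}
\begin{enumerate}
\item If $\bar\rho|_{G_{\Q_q}}$ is non-scalar for every $q\mid D$, then $\cM_\m$ is free of rank one over $\T_\m$.
\item Let $R$ be a family over $\T_\m$ which is a domain and has a classical point. Let $\mathfrak a_q$ be an ideal isomorphic to $\rho_R/\rho_R^{I_q}$. Every non-zero eigenform $\ff$ over $R$ satisfies $\mathfrak c(\ff)\simeq\prod_{q\mid D}\mathfrak a_q$. This ideal is principal if and only if each $\rho_R^{I_q}$ is a direct summand of $\rho_R$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \S\ref{hecke}, $N_q(\sigma-\chi_q(\sigma))=0$ for $\sigma\in G_{\Q_q}$. So $N_q\T_\m^2\otimes\T/\m$ is a quotient of $\bar\rho$ on which $G_{\Q_q}$ acts by scalars, and it has dimension at most one. Hence $\cM_\m$ is cyclic. It is faithful by Lemma \ref{dual}.

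(2) The generic point of $R$ maps to $\mathcal U$, so $\cM\otimes_\T R$ has rank one. Both $\mathfrak c(\ff)$ and $YR^d$ are non-zero torsion-free quotients of it, so they are isomorphic. Also $N_qR^2\simeq\mathfrak a_q$, whence $YR^d\simeq\prod\mathfrak a_q$. In a local domain, a product of non-zero ideals is principal if and only if each factor is. Finally, $\rho_R/\rho_R^{I_q}$ is free if and only if $\rho_R^{I_q}$ is a direct summand.
\end{proof}

\section{The $p$-adic $L$-function}

We attach measures to the eigenforms obtained above, and prove the results announced in the introduction.

\subsection{Construction}\label{construction}
Write $p=\mathfrak p\bar{\mathfrak p}$, where $\mathfrak p$ corresponds to the fixed embedding. Fix representatives $\mathfrak a$ of $\mathrm{Pic}(\cO_c)$ prime to $cNp$, and corresponding ideles $a$ trivial at the primes dividing $cNp$. Let $x(\mathfrak a)$ be the CM points of the Igusa tower, and $\mathrm N(\mathfrak a)$ the normalized norms, of \cite[\S\S6.1--6.2]{LMW}.

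An eigenform $\ff$ over $R$ has a Serre--Tate expansion $\ff_{\mathfrak a}(T)\in\widetilde R[[T]]$ at $x(\mathfrak a)$. Define a measure by
\[
\int_{\Z_p}(1+T)^y\,d\mu_{\ff,\mathfrak a}(y)=\ff_{\mathfrak a}\bigl((1+T)^{1/(\mathrm N(\mathfrak a)\sqrt{-D_K})}-1\bigr).
\]
It is supported on $\Z_p^\times$ because $U\ff=0$ \cite[\S4.4]{Bro}. For a continuous function $\phi$ on $\Gamma_\infty$, put
\[
\sL_{\ff,\psi}(\phi)=\sum_{\mathfrak a}\psi(a)\int_{\Z_p^\times}\psi_{\bar{\mathfrak p}}(y)^{-1}\,\phi\bigl(\mathrm{rec}_K(a)\,\mathrm{rec}_{K,\mathfrak p}(y)\bigr)\,d\mu_{\ff,\mathfrak a}(y).
\]
This defines $\sL_{\ff,\psi}\in\widetilde R[[\Gamma_\infty]]$. For a classical point $\kappa$, we write $\sL_{f_\kappa,\psi_\kappa}$ for the measure attached to $f_\kappa^{[p]}$ and $\psi_\kappa=\kappa\circ\psi$.

Suppose that $f_\kappa$ has weight $k$ and trivial character, and that $\psi_\kappa$ is the $p$-adic avatar of $\xi|\cdot|_K^{k/2}$, with $\xi$ anticyclotomic of infinity type $(k/2,-k/2)$. Then this measure is $c^{-k/2}$ times the measure $\sL_{f_\kappa,\xi}$ of \cite[\S6.2]{LMW}, whose relation to central $L$-values is given in \cite[Theorem 4.6]{Mag}. The setting of \cite[Theorem 6.3]{LMW} is that in which $R$ is a Hida family and $\psi$ is the product of the character $\boldsymbol\chi^{-1}\boldsymbol\xi$ of that paper with the avatar of $|\cdot|_K$. This character is defined over a finite extension of the weight algebra, so it is available on a finite extension of any family. Our arguments apply to every $\psi$.

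\begin{lemma}\label{content}
The formation of $\sL_{\ff,\psi}$ commutes with homomorphisms of families. If $\cO_c^\times=\{\pm1\}$, its values generate the ideal $\mathfrak c(\ff)\widetilde R$.
\end{lemma}

\begin{proof}
The first assertion is clear from the formula. If $\cO_c^\times=\{\pm1\}$, then $\mathrm{rec}_{K,\mathfrak p}$ identifies $\Z_p^\times$ with $\Gal(H_{cp^\infty}/H_c)$, and the summands are supported on distinct cosets of this group. So the values generate the same ideal as the coefficients of the $\ff_{\mathfrak a}$. Each expansion map $V^D\otimes\overline\F_p\to\overline\F_p[[T]]$ is injective, because the Igusa curves are geometrically irreducible. By d\'evissage it stays injective with coefficients in any Artinian quotient of $\widetilde R$. Thus $\ff$ and its expansions vanish modulo the same ideals.
\end{proof}

\subsection{Interpolation}

\begin{theorem}\label{A}
For every family $R$ and every $\psi$, there is $\sL\in\widetilde R[[\Gamma_\infty]]$ such that
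\[
\sL(\kappa)=\sL_{f_\kappa,\psi_\kappa}
\]
at every classical point $\kappa$, where $f_\kappa$ is a non-zero Jacquet--Langlands lift.
\end{theorem}

\begin{proof}
Take $\sL_{\ff,\psi}$, where $\ff$ is the image over $R$ of the eigenform of Theorem \ref{finite}, and apply Lemma \ref{content}.
\end{proof}

Call $\sL$ a \emph{primitive interpolation} if it satisfies \eqref{interp} with every $f_\kappa$ primitive.

\begin{theorem}\label{B}
Let $\m$ be non-Eisenstein, and let $R$ be a family over $\T_\m$.
\begin{enumerate}
\item If $\bar\rho|_{G_{\Q_q}}$ is non-scalar for every $q\mid D$, a primitive interpolation exists.
\item Suppose that $R$ is a domain with Zariski dense classical points, and that $\cO_c^\times=\{\pm1\}$. A primitive interpolation exists if and only if $\rho_R^{I_q}$ is a direct summand of $\rho_R$ for every $q\mid D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every specialization of a primitive eigenform $\ff$ is primitive. So $\sL_{\ff,\psi}$ is a primitive interpolation, by Theorem \ref{finite} and Lemmas \ref{prim} and \ref{content}. In case (1), Corollary \ref{free}(1) provides such an eigenform.

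In case (2), Theorem \ref{finite} gives a non-zero eigenform $\ff$ over $R$. If the inertia invariants are direct summands, then $\mathfrak c(\ff)$ is principal by Corollary \ref{free}(2). Dividing by a generator makes $\ff$ primitive.

Conversely, let $\sL$ be a primitive interpolation. At each classical point, $\sL_{\ff,\psi}$ specializes to a multiple of $\sL(\kappa)$. By Zariski density,
\[
\sL(\phi)\,\sL_{\ff,\psi}(\phi')=\sL(\phi')\,\sL_{\ff,\psi}(\phi)
\]
for all $\Z_p$-valued $\phi,\phi'$. Lemmas \ref{prim} and \ref{content}, applied at one classical point, show that the values of $\sL$ generate the unit ideal. So on each local factor of $\widetilde R$ some $\sL(\phi_0)$ is a unit, and there $\sL_{\ff,\psi}(\phi_0)$ generates $\mathfrak c(\ff)\widetilde R$. By faithful flatness $\mathfrak c(\ff)$ is principal, and Corollary \ref{free}(2) applies.
\end{proof}

\subsection{A Hida family without primitive interpolation}
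We finish by showing that the local condition in Theorem \ref{B}(1) cannot be omitted, even for Hida families.

\begin{theorem}\label{C}
Let $p=11$ and $M=5$. There are infinitely many primes $q$ such that, for $D=3q$, some $D$-new Hida family $\I$ with surjective and $p$-distinguished residual representation has no primitive interpolation, for any admissible $K$, $c$ and $\psi$. The same holds for every domain which is a finite extension of $\I$.
\end{theorem}

\begin{proof}
Let $\bar\rho$ be the representation on the $11$-torsion of the elliptic curve $X_0(15)$. It is surjective \cite{Maz}, finite flat at $11$, and ramified at $3$ and $5$. Since $a_{11}=-4$, it is ordinary and $p$-distinguished, and it does not arise from an $11$-new form of weight two with $U_{11}=\pm1$. Its Hida algebra of tame level $15$ is therefore $\Lambda=\Z_p[[1+p\Z_p]]$. By \cite{Wil,TW}, the representation $\rho_\Lambda$ is the universal ordinary, minimally ramified deformation of $\bar\rho$.

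Take $g\in I_p$ with $\bar\rho(g)=1$ and $\chi_{\rm cyc}(g)\ne1$. The eigenvalues of $\rho_\Lambda(g)$ are distinct modulo $p$. By Chebotarev's theorem there are infinitely many primes $q$ such that $\bar\rho(\Frob_q)=1$ and $\rho_\Lambda(\Frob_q)$ is non-scalar modulo $p$. Fix one of them.

Let $\mathfrak H$ be the local Hida algebra of $\bar\rho$ of tame level $\Gamma_0(15q)$ with $U_q\equiv1$. Let $\mathfrak h$ be its $q$-new quotient. It is reduced, and non-zero by level raising. The weight two specialization $\mathfrak H_2$ of $\mathfrak H$ is the local Hecke algebra of level $15q$. It is Gorenstein, and $H_0(1)_\m$ is free of rank two over it \cite[Theorem 2.1 and its corollaries]{Wil}. So $\mathfrak H$ is Gorenstein. Its $q$-old quotient is free of rank two over $\Lambda$, so the kernel $J$ of the map to that quotient is a $\Lambda$-direct summand. Hence $\mathfrak h\simeq\Hom_\Lambda(J,\Lambda)$ is free over $\Lambda$, and has depth two.

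Let $C$ be the largest quotient of $\rho_{\mathfrak h}$ on which $G_{\Q_q}$ acts by $\chi_q$. Its fiber at a non-maximal prime $\mathfrak P$ has dimension at most one. Otherwise $G_{\Q_q}$ would act by scalars modulo $\mathfrak P$. Then $q-1\in\mathfrak P$, so $\mathfrak P\cap\Lambda=(p)$. The deformation over $\mathfrak h/\mathfrak P$ would be unramified at $q$, hence induced from $\rho_\Lambda$, necessarily by the structure map, as determinants show. This contradicts the choice of $q$.

Let $\I$ run over the normalizations of the components of $\mathfrak h$. Suppose that $\rho_\I^{I_q}$ is a direct summand for each of them. We then have surjections $C\otimes\I\to\I$. Let $\cO'=\Z_p[z]$ be an unramified extension of prime degree larger than the residue degrees of all the $\I$, and let a prime denote extension of scalars to $\cO'$. If $e_1,e_2$ is a basis of $\rho$, then $w=e_1+ze_2$ maps to a unit in every $\I'$. So the map $\mathfrak h'\to C'$ sending $1$ to $w$ is injective, and is surjective at every non-maximal prime. Its cokernel is finite, and it splits because $\mathfrak h'$ has depth two. It follows that every $\Z_p$-torsion-free quotient of $C$ is cyclic.

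By Theorem \ref{PL}(1) and \eqref{chi}, one such quotient is $H_0(q)_\m$. This is the local module of forms of level $\Gamma_0(15)$ on the definite algebra of discriminant $q$, and it is self-dual. The level is minimal for $\bar\rho$, no prime dividing $15q$ is $-1$ modulo $11$, and $\bar\rho(\Frob_q)$ is scalar. Under these conditions $\bar\rho$ occurs in this module modulo $p$ with multiplicity two (\cite{Rib2}, \cite[Theorem 1.1]{Man}). So it is not cyclic, a contradiction.

Thus $\rho_\I^{I_q}$ is not a direct summand for some $\I$. This means that neither the slope of this line nor its inverse lies in $\I$. Since $\I$ is normal, the same is true over any finite extension. As $11$ splits in $K$, we have $\cO_c^\times=\{\pm1\}$, and Theorem \ref{B}(2) concludes the proof.
\end{proof}

\begin{thebibliography}{LMW}
\bibitem[Ber]{Ber} V. Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math. 115 (1994).
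\bibitem[BDP]{BDP} M. Bertolini, H. Darmon, K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[BC]{BC} J.-F. Boutot, H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura}, Ast\'erisque 196--197 (1991).
\bibitem[Bra]{Bra} M. Brako\v cevi\'c, \emph{Two variable anticyclotomic $p$-adic $L$-functions for Hida families}, arXiv:1203.0953.
\bibitem[Bro]{Bro} E. H. Brooks, \emph{Shimura curves and special values of $p$-adic $L$-functions}, IMRN (2015).
\bibitem[Bur]{Bur} A. Burungale, \emph{On the non-triviality of the $p$-adic Abel--Jacobi image of generalised Heegner cycles modulo $p$, II: Shimura curves}, J. Inst. Math. Jussieu 16 (2017).
\bibitem[BL]{BL} K. B\"uy\"ukboduk, A. Lei, \emph{Interpolation of generalized Heegner cycles in Coleman families}, arXiv:1907.04086.
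\bibitem[Buz]{Buz} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).
\bibitem[Car1]{Car1} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'ENS 19 (1986).
\bibitem[Car2]{Car2} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
\bibitem[Cas]{Cas} F. Castella, \emph{On the $p$-adic variation of Heegner points}, J. Inst. Math. Jussieu 19 (2020).
\bibitem[CH]{CH} F. Castella, M.-L. Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. 370 (2018).
\bibitem[DT]{DT} F. Diamond, R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994).
\bibitem[Eme]{Eme} M. Emerton, \emph{$p$-adic families of modular forms}, S\'eminaire Bourbaki, Ast\'erisque 339 (2011).
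\bibitem[Fal]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).
\bibitem[FG]{FG} Y. Fam, A. Ghitza, \emph{Hecke structure of quaternionic modular forms mod $p$}, arXiv:2609.15495.
\bibitem[Hel]{Hel} D. Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. 160 (2007).
\bibitem[Hid]{Hid} H. Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.
\bibitem[How]{How} S. Howe, \emph{The completed Kirillov model and local-global compatibility for functions on Igusa varieties}, arXiv:2506.24089.
\bibitem[JLZ]{JLZ} D. Jetchev, D. Loeffler, S. L. Zerbes, \emph{Heegner points in Coleman families}, Proc. London Math. Soc. 122 (2021).
\bibitem[KM]{KM} N. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton, 1985.
\bibitem[LZZ]{LZZ} Y. Liu, S. Zhang, W. Zhang, \emph{A $p$-adic Waldspurger formula}, Duke Math. J. 167 (2018).
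\bibitem[Loe]{Loe} D. Loeffler, \emph{$p$-adic $L$-functions in universal deformation families}, Ann. Math. Qu\'ebec 47 (2023).
\bibitem[LMW]{LMW} M. Longo, P. Magrone, E. R. Walchek, \emph{On quaternionic ordinary families of modular forms and $p$-adic $L$-functions}, arXiv:2510.04301.
\bibitem[Mag]{Mag} P. Magrone, \emph{Generalized Heegner cycles and $p$-adic $L$-functions in a quaternionic setting}, Ann. Sc. Norm. Super. Pisa 23 (2022).
\bibitem[Man]{Man} J. Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory 15 (2021).
\bibitem[MS]{MS} J. Manning, J. Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, Math. Ann. 379 (2021).
\bibitem[Maz]{Maz} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem[Rib1]{Rib1} K. Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).
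\bibitem[Rib2]{Rib2} K. Ribet, \emph{Multiplicities of Galois representations in Jacobians of Shimura curves}, Israel Math. Conf. Proc. 3 (1990).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996).
\bibitem[TW]{TW} R. Taylor, A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. 141 (1995).
\bibitem[Wal]{Wal} E. R. Walchek, \emph{Interpolation of generalized Heegner classes along quaternionic Coleman families}, arXiv:2503.01749.
\bibitem[Wil]{Wil} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995).
\end{thebibliography}

\end{document}
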